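\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Spacelike $C^1$-isometric embeddings]{A short proof of the Nash--Kuiper theorem for spacelike embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Boukholkhal's theorem: a strictly long spacelike embedding of a compact Riemannian manifold in an indefinite pseudo-Riemannian manifold is a uniform limit of $C^1$ isometric embeddings. The theorem was originally stated without the word ``strictly''. We show by an example that this word cannot be omitted.
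\end{abstract}

\maketitle

\section{Introduction}

By the work of Nash \cite{Nash} and Kuiper \cite{Kuiper}, a short embedding of a compact Riemannian manifold in a Euclidean space of larger dimension is a uniform limit of $C^1$ isometric embeddings. Gromov extended this result to indefinite metrics. For a Riemannian source, his result reads as follows.

\begin{theorem}[Gromov {\cite[p.~204]{Gromov}}]\label{gromov}
Let $(V,g)$ be a compact Riemannian manifold and let $(W,h)$ have signature $(q_+,q_-)$, with $q_+>\dim V$ and $q_-\ge1$. Then every spacelike embedding $V\to W$ is a uniform limit of $C^1$ isometric embeddings $(V,g)\to(W,h)$.
\end{theorem}

This leaves out the case $q_+=\dim V$, which includes the spacelike hypersurfaces of Lorentzian manifolds. There all normal directions are timelike, so corrugations decrease lengths. That case was treated by Boukholkhal \cite{B}. Call an embedding $f$ \emph{long} if $f^*h-g$ is positive semi-definite, and \emph{strictly long} if it is positive definite. We give a new proof of the following statement, which does not use Theorem~\ref{gromov}.

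\begin{theorem}[Boukholkhal]\label{main}
Let $(V,g)$ be a compact Riemannian manifold, possibly with boundary, and let $(W,h)$ be a pseudo-Riemannian manifold with $q_-\ge 1$. Then every strictly long embedding $V\to W$ is a uniform limit of $C^1$ isometric embeddings $(V,g)\to(W,h)$.
\end{theorem}

In \cite[Theorem 1.2]{B} the embedding is only assumed to be long, although the decomposition in Section~5 of that paper is carried out in the open cone of positive definite forms. We do not prove the statement with that weaker hypothesis, because it is false.

\begin{proposition}\label{counter}
There is a long embedding of a Riemannian $2$-torus in a flat Lorentzian $3$-manifold which is not homotopic to any $C^1$ isometric map.
\end{proposition}

Inauen and Lewicka \cite{IL} have pointed out the analogous need for strict shortness when the target is a general Riemannian manifold.

The difficulty in Theorem~\ref{main} is that the tangent spaces may drift towards the light cone during the iteration. In \cite{B}, the amplitude of a corrugation is found by inverting a Bessel-type integral, which then has to be analysed near zero. The unit normal is followed through all the steps. The resulting bounds lose a fixed factor at each step, and this loss is compensated by a suitably fast decay of the defect. Two observations make all of this unnecessary.
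\begin{itemize}
\item In a null frame, the corrugation asks for two positive periodic functions with mean $1$ and a prescribed constant product. One can take $1+b\cos\theta$ and a multiple of its reciprocal, with $b$ explicit.
\item The normal need not be followed. Projecting a fixed timelike vector $T$ gives a unit timelike normal with $|\bn|\le|T|+|df|$. So a corrugation of size $\sigma$ multiplies $1+\|df\|$ by at most $1+C\sigma$, and the product of all these factors converges.
\end{itemize}
The remaining ingredients are borrowed. The iteration in stages is that of Nash and Kuiper, formula \eqref{CP} is Theilli\`ere's corrugation process \cite{Th}, and loops on a hyperbola were used in \cite{Bconf,B}. Decompositions into squares that are stable under perturbation are standard; see for instance \cite{CDS}. We prove what we use, directly on $V$ and in all dimensions.

For the two targets that serve as examples in \cite{B}, strictness is not needed.

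\begin{corollary}\label{cor}
Theorem~\ref{main} holds for all long embeddings if $W$ is a pseudo-Euclidean space with $q_-\ge1$, or the quotient of the open future cone of $\R^{2,1}$ by a torsion-free cocompact lattice $\Lambda\subset SO^\circ(2,1)$. Every Riemannian metric on the surface $\mathbb H^2/\Lambda$ has a $C^1$ isometric embedding in this quotient.
\end{corollary}

\section{The Nash--Kuiper scheme}

Metrics, tensors and maps are smooth unless we say otherwise. Let $f_0$ be the given embedding and $\Delta=f_0^*h-g>0$ its defect. We will construct embeddings $f_k$ whose defect is close to $2^{-k}\Delta$. To pass from $f_k$ to $f_{k+1}$, we write half of the defect as a sum of squares of $1$-forms and remove these squares one at a time.

Regard $W$ as a closed submanifold of some $\R^M$, and let $\Pi$ be a smooth retraction of a neighbourhood of $W$ onto $W$. We measure vectors of $TV$ with $g$ and vectors of $\R^M$ with the Euclidean norm. These norms and the associated operator norms are written $|\cdot|$, and $\|\cdot\|$ is the supremum over $V$. In particular, a symmetric $2$-tensor $E$ satisfies $E\ge-\|E\|g$.

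Let $f:V\to W$ be a map and $\ell$ a function on an open set $U\subset V$. Let $\Gamma(x,\theta)\in T_{f(x)}W$ be smooth on $U\times\R/2\pi\Z$ and zero for $x$ outside a compact subset of $U$. For large $N$, put
\begin{equation}\label{CP}
F_N(x)=\Pi\Big(f(x)+\frac1N\,\Gamma\big(x,N\ell(x)\big)\Big)
\end{equation}
on $U$, and $F_N=f$ elsewhere. Since $d\Pi$ is the identity on $TW$, the chain rule gives, uniformly on $V$,
\begin{equation}\label{dCP}
F_N=f+O(1/N),\qquad dF_N=df+\partial_\theta\Gamma(\cdot,N\ell)\otimes d\ell+O(1/N).
\end{equation}

\section{The fundamental corrugation}

\subsection{The case of one square}

\begin{proposition}\label{step}
For every $A\ge1$ there is a constant $C$, depending only on $A$, with the following property. Let $f:V\to W$ be an embedding, $\ell:U\to\R$ a submersion on an open set $U\subset V$, and $\omega=a\,d\ell$ with $a\in C_c^\infty(U)$. Assume that
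\[
g+\omega^2\le f^*h,\qquad \|\omega\|\le A,
\]
and that there is a vector field $T$ along $f|_U$ with $h(T,T)=-1$ and $|T|\le A$. Then for every $\ep>0$ there is an embedding $F:V\to W$ such that
\[
\|F-f\|\le\ep,\qquad \|F^*h-(f^*h-\omega^2)\|\le\ep,\qquad
\|dF-df\|\le C\|\omega\|\,(1+\|df\|).
\]
\end{proposition}

\begin{proof}
We may assume $\omega\not\equiv0$.

\smallskip
\emph{The frame.} On $U$, let $u$ be the unit gradient of $\ell$ for the metric $f^*h$, and set
\[
\bt=df(u),\qquad \beta=f^*h(u,\cdot)=\frac{d\ell}{d\ell(u)},\qquad s=\omega(u),
\]
so that $\omega=s\beta$. The hypotheses give $|u|^2+s^2\le1$ and $|s|\le A|u|$. Hence
\begin{equation}\label{s}
|\bt|\le\|df\|,\qquad s^2\le\frac{A^2}{1+A^2}<1.
\end{equation}
Let $df(w)$ be the $h$-orthogonal projection of $T$ on the image of $df$. The vector $T-df(w)$ is normal, and its $h$-square is $-1-f^*h(w,w)$. So
\[
\bn=\frac{T-df(w)}{\sqrt{1+f^*h(w,w)}}
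\]
is a smooth normal field with $h(\bn,\bn)=-1$. Since $|w|^2\le f^*h(w,w)$, we have
\begin{equation}\label{n}
|\bn|\le A+\|df\|.
\end{equation}
The vectors $\be_\pm=\frac12(\bt\pm\bn)$ are null and orthogonal to $df(\ker\beta)$, and $h(\be_+,\be_-)=\frac12$.

\smallskip
\emph{The loop.} Define
\[
\gamma(x,\theta)=P\,\be_++Q\,\be_-,\qquad\text{where}\quad
P=1+b\cos\theta,\quad Q=\frac{1-s^2}{P},\quad b=s\sqrt{2-s^2}.
\]
Note that $1-b^2=(1-s^2)^2$. Thus $P$ and $Q$ are smooth positive functions of $(s,\theta)$ for $|s|<1$, equal to $1$ at $s=0$. Both have mean $1$ in $\theta$, by the classical integral
\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{1+b\cos\theta}=\frac1{\sqrt{1-b^2}} .
\]
So $\gamma$ has mean $\be_++\be_-=\bt$, and
\[
\Gamma(x,\theta)=\frac1{d\ell(u)}\int_0^\theta\big(\gamma(x,\tau)-\bt(x)\big)\,d\tau
\]
is periodic in $\theta$ and vanishes where $a=0$. Define $F_N$ by \eqref{CP}. By \eqref{dCP},
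\[
dF_N=L(\cdot,N\ell)+O(1/N),\qquad\text{where}\quad L=df+(\gamma-\bt)\otimes\beta ,
\]
with $L=df$ outside $U$.

\smallskip
\emph{The estimates.} Write a tangent vector as $v=v_0+\beta(v)u$ with $v_0\in\ker\beta$. Then $Lv=df(v_0)+\beta(v)\gamma$, and therefore
\begin{align}
h(Lv,Lv)&=f^*h(v_0,v_0)+PQ\,\beta(v)^2=f^*h(v,v)-\omega(v)^2,\label{iso}\\
h(Lv,df(v))&=f^*h(v_0,v_0)+\tfrac12(P+Q)\,\beta(v)^2>0\qquad(v\ne0).\label{mono}
\end{align}
By \eqref{iso}, $F_N^*h=f^*h-\omega^2+O(1/N)$. For large $N$, the map $F_N$ is thus an immersion which satisfies the first two estimates.

On the compact range of $s$ given by \eqref{s}, smoothness yields $|P-1|+|Q-1|\le C_0|s|$, with $C_0$ depending only on $A$. By \eqref{s} and \eqref{n}, $|\be_\pm|\le A(1+\|df\|)$. As $|s|\,|\beta|=|\omega|$, we get
\[
|L-df|\le C_0A\,|\omega|\,(1+\|df\|).
\]
The third estimate follows for large $N$, with $C=C_0A+1$.

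\smallskip
\emph{Injectivity.} Suppose that $F_N(x_N)=F_N(y_N)$ with $x_N\ne y_N$, for a sequence $N\to\infty$. We pass to subsequences freely. Since $F_N\to f$ uniformly and $f$ is injective, $x_N$ and $y_N$ converge to the same point $x$. In a convex chart at $x$, the unit vectors $v_N$ pointing from $x_N$ to $y_N$ converge to some $v\ne0$. Extend $h(\cdot,df_x(v))$ to a linear form $\xi$ on $\R^M$. By Rolle's theorem, $\xi(dF_N(v_N))=0$ at some point of the segment $[x_N,y_N]$. In the limit, $\xi(L(x,\theta)v)=0$ for some $\theta$, which contradicts \eqref{mono}. Hence $F=F_N$ is an embedding for large $N$.
\end{proof}

\subsection{The case of a general defect}

We first fix the charts and constants that will serve for the whole iteration.

\begin{lemma}\label{dec}
There are constants $A\ge1$ and $\eta>0$ with $\eta g\le\Delta$, and submersions $\ell_j:U_j\to\R$ on open subsets of $V$, for $1\le j\le m$, such that:
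\begin{enumerate}
\item every symmetric $2$-tensor $D$ with $\|D-\Delta\|\le2\eta$ can be written $D=\sum_j\omega_j^2$, where $\omega_j=a_j\,d\ell_j$, $a_j\in C_c^\infty(U_j)$ and $\|\omega_j\|\le A$;
\item if $f:V\to W$ and $\|f-f_0\|<\eta$, then along each $f|_{U_j}$ there is a vector field $T$ with $h(T,T)=-1$ and $|T|\le A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\dim V$. Near each point of $V$, choose coordinates in which $\Delta$ is the identity matrix at that point. Take a neighbourhood $U$ of the point so small that $|\Delta_{ik}-\delta_{ik}|<1/n$ on $\overline U$, and that $f_0(\overline U)$ lies in an open subset of $W$ carrying a bounded unit timelike field. Cover $V$ by finitely many such $U$. Then (2) holds for small $\eta$ and large $A$.

For small $\eta$ we also have $|D_{ik}-\delta_{ik}|<1/n$ on each $U$. So in the identity
\[
D=\sum_i\Big(D_{ii}-1+\frac1n\Big)dx_i^2+\frac12\sum_{i<k}\sum_\pm\Big(\frac1n\pm D_{ik}\Big)(dx_i\pm dx_k)^2
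\]
all coefficients lie strictly between $0$ and $2$, and have smooth square roots. Choose $\chi_U\in C_c^\infty(U)$ with $\sum_U\chi_U^2=1$, multiply the identity by $\chi_U^2$, and sum over $U$. This gives (1) for large $A$, the $\ell_j$ being the functions $x_i$ and $x_i\pm x_k$ of the various charts.
\end{proof}

\begin{proposition}\label{stage}
There is a constant $K$ with the following property. Let $0<\delta\le1$, and let $f:V\to W$ be an embedding with
\[
\|f-f_0\|<\eta,\qquad \|f^*h-g-2\delta\Delta\|\le2\delta\eta .
\]
Then for every $\ep>0$ there is an embedding $F:V\to W$ such that
\[
\|F-f\|\le\ep,\qquad \|F^*h-g-\delta\Delta\|\le\delta\eta,\qquad
\|dF-df\|\le K\sqrt\delta\,(1+\|df\|).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{dec} applies to $D=\delta^{-1}(f^*h-g)-\Delta$, and gives
\[
f^*h=g+\delta\Delta+\delta\sum_{j=1}^m\omega_j^2 .
\]
Choose $\ep'>0$ with $m\ep'<\min(\ep,\ \delta\eta,\ \eta-\|f-f_0\|)$. Starting from $F_0=f$, apply Proposition~\ref{step} with tolerance $\ep'$ to the forms $\sqrt\delta\,\omega_1,\dots,\sqrt\delta\,\omega_m$ in turn. After $j$ steps we have an embedding $F_j$ with $\|F_j-f\|\le j\ep'$ and
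\[
F_j^*h=g+(\delta\Delta+E_j)+\delta\sum_{i>j}\omega_i^2,\qquad \|E_j\|\le j\ep' .
\]
Since $\delta\Delta+E_j\ge0$ and $\|F_j-f_0\|<\eta$, the hypotheses of the next step are satisfied. The map $F=F_m$ satisfies the first two estimates. Finally,
\[
\|dF_j-dF_{j-1}\|\le CA\sqrt\delta\,(1+\|dF_{j-1}\|),
\]
so each step multiplies $1+\|dF_j\|$ by at most $1+CA$. We can take $K=mCA(1+CA)^{m-1}$.
\end{proof}

\section{The $C^1$ limit}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix any $0<r_0<\eta$. We construct embeddings $f_k$ and nested closed balls $B_k\subset C^0(V,W)$, with centre $f_k$ and radius $r_k>0$, such that
\begin{enumerate}
\item $\|f_k^*h-g-2^{-k}\Delta\|\le2^{-k}\eta$;
\item $\|df_{k+1}-df_k\|\le K2^{-k/2}(1+\|df_k\|)$;
\item for $k\ge1$, every map in $B_k$ separates all pairs $x,y$ with $|f_0(x)-f_0(y)|\ge1/k$.
\end{enumerate}
Condition (1) holds for $k=0$. Given $f_k$ and $r_k$, we obtain $f_{k+1}$ from Proposition~\ref{stage} with $\delta=2^{-k-1}$ and $\ep=r_k/2$. We then choose $r_{k+1}\le r_k/2$ so small that (3) holds for $B_{k+1}$. This is possible because $f_{k+1}$ is injective and the pairs in question form a compact set.

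By (2),
\[
1+\|df_k\|\le(1+\|df_0\|)\prod_{i\ge0}\big(1+K2^{-i/2}\big)<\infty .
\]
Using (2) again, we get $\sum_k\|df_{k+1}-df_k\|<\infty$. Hence $f_k$ converges in $C^1$ to a map $F$, which lies in every $B_k$. By (1), $F^*h=g$, and by (3), $F$ is injective. As $V$ is compact, $F$ is a $C^1$ isometric embedding, and $\|F-f_0\|\le r_0$.
\end{proof}

\section{The semi-definite case}

By Theorem~\ref{main}, the approximation holds for every embedding that is a uniform limit of strictly long ones.

\begin{proof}[Proof of Corollary~\ref{cor}]
In both cases the dilations $z\mapsto\lambda z$ act on $W$ and multiply $h$ by $\lambda^2$. If $f$ is long, then $\lambda f$ is strictly long for $\lambda>1$, and tends uniformly to $f$ as $\lambda\to1$. For the last assertion, a large dilate of $\mathbb H^2/\Lambda$ is strictly long for any given metric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
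Let $V=\R^2/\Z^2$, $W=V\times\R$ and $f(p)=(p,0)$, with
\[
h=dx^2+dy^2-dt^2,\qquad g=dx^2+\rho(x)^2dy^2,
\]
where $\rho:\R/\Z\to(0,1]$ is smooth and not constant. Then $g\le f^*h$. Suppose that $F=(\phi,z)$ is a $C^1$ map homotopic to $f$ with $F^*h=g$, that is,
\[
\phi^*(dx^2+dy^2)=g+dz^2 .
\]
Then $\phi$ is a local diffeomorphism, hence a covering of $V$. Being homotopic to the identity, it is a $C^1$ diffeomorphism. Lift $\phi^{-1}$ and $z\circ\phi^{-1}$ to maps $(X,Y)$ and $Z$ on $\R^2$. We have $X(x+1,y)=X(x,y)+1$ and
\begin{equation}\label{wick}
dx^2+dy^2=dX^2+\rho(X)^2\,dY^2+dZ^2 .
\end{equation}
The $dx^2$ coefficient gives $X_x^2+\rho(X)^2Y_x^2+Z_x^2=1$. Since $\int_0^1X_x\,dx=1$, this forces $X_x=1$ and $Y_x=Z_x=0$ everywhere. The mixed coefficient of \eqref{wick} then gives $X_y=0$. So $X=x+c$ for a constant $c$, the functions $Y$ and $Z$ depend only on $y$, and $Y'\ne0$ because $\phi$ is a diffeomorphism. The $dy^2$ coefficient now reads
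\[
1=\rho(x+c)^2\,Y'(y)^2+Z'(y)^2 .
\]
Hence $\rho$ is constant, a contradiction.
\end{proof}

\end{document}
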